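\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,lined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\cost}{\mbox{\normalfont\scshape cost}}
\newcommand{\opt}{\mbox{\normalfont\scshape opt}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\sieve}{\textsc{Grid-Sieve}}
\newcommand{\gapest}{\textsc{Gap-Estimate}}

\title{\textbf{Parallel $k$-Center Clustering with $d+1$ Grids}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

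\begin{abstract}
We revisit $k$-center in $\R^d$, for constant $d$, in the Massively Parallel Computation (MPC) model with $\Oh(n^\delta)$ words per machine. Coy, Czumaj, and Mishra (2023) obtained an $\Oh(\log^* n)$-approximation with $k+o(k)$ centers in $\Oh(\log\log n)$ rounds. Czumaj, Gao, Ghaffari, and Jiang (2025) improved this to a $(2+\varepsilon)$-approximation with $k$ centers in $\Oh(1)$ rounds. We give a short proof of the first result, in the stronger form of an $\Oh(1)$-approximation with $k$ centers in $\Oh(1)$ rounds. For each guess of the optimal cost, the algorithm goes through $d+1$ shifted grids and keeps one point in each occupied cell. It never computes a distance between two points, and its analysis uses only the pigeonhole principle and the triangle inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Clustering is a basic way to summarize a data set, and $k$-center is one of its oldest formulations: choose $k$ of the $n$ input points so that every input point is close to a chosen one. When the data is spread over many machines, the main cost of finding such a summary is communication.

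The \emph{Massively Parallel Computation} (MPC) model \cite{KSV10,GSZ11} measures this cost in synchronous rounds. Each machine has $s$ words of \emph{local space}. In a round it computes on its own data, and then sends and receives at most $s$ words. The sum of all local spaces is the \emph{global space}, and both input and output are distributed among the machines. We work in the \emph{low-local-space} regime, where $s=\Oh(n^\delta)$ for an arbitrary constant $\delta\in(0,1)$.

The difficult case is $k\gg s$, in which no machine can hold a solution. For points in $\R^d$ with constant $d$, Bateni et al.\ \cite{BEFM21} handled this case by repeated random sampling. Coy, Czumaj, and Mishra \cite{CCM23} refined the method to obtain an $\Oh(\log^* n)$-approximation with $k+o(k)$ centers in $\Oh(\log\log n)$ rounds. The purpose of this paper is to give an elementary proof of their theorem. The proof yields the following stronger statement.

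\begin{theo}[\textbf{Main result, informal}]
\label{thm:informal}
For $n$ points in $\R^d$ with constant $d$, an $\Oh(1)$-approximate solution to $k$-center with at most $k$ centers can be found with high probability in $\Oh(1)$ MPC rounds, using local space $\Oh(n^\delta)$ and global space $\Oh(n\log n)$.
\end{theo}

\begin{rem}
A constant ratio with $k$ centers in constantly many rounds was first achieved in \cite{CGGJ25}, with a better constant than ours. Our contribution is the simplicity of the algorithm and its proof.
\end{rem}

\subsection{Related work}

Sequentially, $k$-center has simple $2$-approximations \cite{Gon85,HS86}. Constant-round MPC algorithms with a constant ratio were given by Ene et al.\ \cite{EIM11}, Malkomes et al.\ \cite{MKC15}, and Ceccarello et al.\ \cite{CPP19}. All of them need local space $\Omega(k)$.

Bateni et al.\ \cite{BEFM21} removed this requirement in constant dimension, obtaining ratio $\Oh(\log\log\log n)$ with $k+o(k)$ centers in $\Oh(\log\log n)$ rounds. Both their algorithm and that of \cite{CCM23} repeatedly sample hubs, assign points to hubs by locality-sensitive hashing, and run a greedy procedure around each hub. The analysis in \cite{CCM23} follows the sizes of the optimal clusters through $\Oh(\log^* n)$ phases, and accounts separately for clusters that fail to shrink.

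The closest work to ours is by Czumaj, Gao, Ghaffari, and Jiang \cite{CGGJ25}, whose $(2+\varepsilon)$-approximation is the simplest earlier route to the theorem of \cite{CCM23} that we know. Like us, they look for a \emph{ruling set}: a subset of the input whose points are far from one another and which has a point near every input point. They round the input to a fine grid and construct a partition of $\R^d$ into $\Oh(d)$ groups of well-separated regions. A packing bound shows that each rounded region fits on a machine. Group by group, they compute a maximal independent set in each region and remove the points near the selected ones from the other regions. They also give an $\Oh(\log n/\log\log n)$-approximation in high dimension.

For recent low-local-space algorithms for $k$-median and $k$-means see \cite{CJJLW26}, and for geometric hashing in MPC see \cite{BFOSS26}.

\subsection{Technical contributions}

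In a greedy construction of a ruling set, a selected point stays selected. Its neighbors must therefore be found and removed, even if they lie across a boundary of the partition. We let every selection be provisional. We keep one point in each cell of a grid, ignore conflicts across cell boundaries, and repeat on the survivors with a shifted grid. Any two nearby points share a cell in one of $d+1$ fixed grids, so they cannot both survive.

This makes each step a removal of duplicates, which is a single sort. We need none of the sampling, nearest-neighbor search, and concentration bounds of \cite{BEFM21,CCM23}. We also need none of the rounding, region decomposition, packing bound, local independent sets, and neighbor removal of \cite{CGGJ25}.

The ingredients are known. Guessing the radius and bounding the size of a separated set is the method of Hochbaum and Shmoys \cite{HS86}. Shifted grids go back to Hochbaum and Maass \cite{HM85}, and Lemma~\ref{lem:shift} is a single-scale form of Chan's lemma on $d+1$ diagonal shifts \cite{Cha98}. Keeping one point per cell is a common preprocessing step, used also in \cite{CGGJ25}. Thinning a set in stages while the errors add up is the outline of \cite{BEFM21,CCM23} and of the ruling-set algorithm of \cite{AGLP89}. Projecting onto a random line to estimate the scale of an instance is also a known device (cf.\ \cite{CMZ22,CGGJ25}). What we add is the observation that the preprocessing step, repeated over the shifted grids, already solves the problem.

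\subsection{Notation and preliminaries}

Throughout, $d$ and $\delta$ are constants, $P\subseteq\R^d$ is a set of $n$ distinct points, and $1\le k<n$. We write $\|\cdot\|$ for the Euclidean norm and $[m]$ for $\{1,\dots,m\}$. Logarithms are binary, and $\log^{(i)}$ is the $i$-fold logarithm. The smallest and largest distances in $P$ are $\Delta_{\min}$ and $\Delta_{\max}$, and $\Delta=\Delta_{\max}/\Delta_{\min}$. As usual for geometric algorithms, a coordinate occupies one word, and machines can perform arithmetic, comparisons, and rounding down.

\begin{defi}[\textbf{$k$-center}]
For nonempty $S\subseteq P$, let $\cost(P,S)=\max_{p\in P}\min_{q\in S}\|p-q\|$. The optimal cost $\opt$ is the minimum of $\cost(P,S)$ over all such $S$ with $|S|\le k$.
\end{defi}

Some point is not a center, so $\Delta_{\min}\le\opt\le\Delta_{\max}$. Also, among any $k+1$ points of $P$, two have the same nearest center in an optimal solution. By the triangle inequality,
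\begin{equation}
\label{eq:pigeon}
\text{any $k+1$ points of $P$ include two at distance at most $2\cdot\opt$.}
\end{equation}

The only external results we use are the standard MPC primitives.

\begin{pro}[\cite{Goo99,GSZ11}]
\label{pro:mpc}
Suppose that $N\le n^{\Oh(1)}$ records of $\Oh(1)$ words each are stored on machines with local space $\Oh(n^\delta)$. Sorting the records, computing prefix sums, and broadcasting $\Oh(1)$ words can each be done deterministically in $\Oh(1)$ rounds and global space $\Oh(N)$.
\end{pro}

\subsection{Our results --- detailed bounds}

\begin{theo}[\textbf{Main result}]
\label{thm:main}
A set $T\subseteq P$ with
\[
|T|\le k \qquad\text{and}\qquad \cost(P,T)\le 4\sqrt d\,(d+1)^2\cdot\opt
\]
can be computed in $\Oh(1)$ MPC rounds with local space $\Oh(n^\delta)$, in each of the following two ways:
\begin{enumerate}
\item[(i)] deterministically, with global space $\Oh(n\log(2\Delta))$, if $\Delta_{\min}$ and $\Delta$ are known and $\log\Delta\le n^{\Oh(1)}$;
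\item[(ii)] with probability at least $1-n^{-c}$, for any fixed integer $c\ge1$, with global space $\Oh(n\log n)$ and no assumption on $\Delta_{\min}$ or $\Delta$.
\end{enumerate}
\end{theo}

Knowledge of $\Delta_{\min}$ and $\Delta$ is also assumed in \cite{CCM23}, where the detailed space bound depends on $\log\Delta$. Part (ii) removes both, and gives the main theorem of that paper together with its parameterized generalization.

\begin{cor}[\textbf{The theorem of Coy, Czumaj, and Mishra}]
\label{cor:ccm}
Fix a constant $\rho\in(0,\delta]$. With local space $\Oh(n^\delta)$ and global space $\tOh(n^{1+\rho})$, one can find in $\Oh(\log\log n)$ rounds, with high probability, at most $k+o(k)$ centers of cost $\Oh(\log^* n)\cdot\opt$. For every integer $\alpha$ with $1\le\alpha\le\log^*n-\Oh(1)$, the same resources suffice for cost $\Oh(\alpha+\log^{(\alpha+1)}n)\cdot\opt$ with at most
$k\bigl(1+1/\widetilde\Theta(\log^{(\alpha)}n)\bigr)+\widetilde\Theta\bigl((\log^{(\alpha)}n)^3\bigr)+\tOh(\log n)$ centers.
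\end{cor}

\begin{proof}
Each of these bounds is implied by the corresponding bound of Theorem~\ref{thm:main}(ii).
\end{proof}

\subsection{Organization of the paper}

Section~\ref{sec:over} derives Theorem~\ref{thm:main} from the guarantees of two subroutines. Section~\ref{sec:sieve} analyzes the first, \sieve{}, and completes the proof of part (i). Section~\ref{sec:gap} analyzes the second, \gapest{}, which is needed only to remove the dependence on $\Delta$. Section~\ref{sec:conclude} concludes.

\section{Technical overview}
\label{sec:over}

The first subroutine computes a ruling set for a given radius.

\begin{theo}[\textbf{Main technical theorem}]
\label{thm:sieve}
For any $r>0$, the deterministic algorithm \sieve$(P,r)$ returns a set $S\subseteq P$ such that
\begin{enumerate}
\item[(i)] any two distinct points of $S$ are at distance greater than $r$;
\item[(ii)] $\cost(P,S)\le\sqrt d\,(d+1)^2\,r$.
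\end{enumerate}
It can be run for $L\le n^{\Oh(1)}$ radii at once in $\Oh(1)$ rounds, with local space $\Oh(n^\delta)$ and global space $\Oh(nL)$.
\end{theo}

The second narrows down the range of radii to be tried.

\begin{lem}[\textbf{Guarantee of \gapest}]
\label{lem:gap}
Fix an integer $c\ge1$. In $\Oh(1)$ rounds, with local space $\Oh(n^\delta)$ and global space $\Oh(n)$, \gapest$(P,k)$ computes numbers $a$ and $b=4d\,n^{c+3}a$ that satisfy $0<a\le\opt\le b$ with probability at least $1-n^{-c}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that we have numbers with $0<a\le\opt\le b$, and let $L=1+\lceil\log(b/a)\rceil$. For all $i\in[L]$ in parallel, set $r_i=2^ia$ and compute $S_i=\sieve(P,r_i)$. Find the sizes $|S_i|$ by sorting and prefix sums, and return the first set $S_i$ with $|S_i|\le k$. This takes $\Oh(1)$ rounds and global space $\Oh(nL)$.

Since $r_1\le2\cdot\opt\le r_L$ and the radii double, some $r_h$ satisfies $2\cdot\opt\le r_h<4\cdot\opt$. The points of $S_h$ are pairwise more than $2\cdot\opt$ apart, so $|S_h|\le k$ by \eqref{eq:pigeon}. The algorithm therefore returns a set $S_i$ with $i\le h$, and
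\[
\cost(P,S_i)\le\sqrt d\,(d+1)^2\,r_h\le4\sqrt d\,(d+1)^2\cdot\opt .
\]

For part (i), take $a=\Delta_{\min}$ and $b=\Delta_{\max}$, so that $L=\Oh(\log(2\Delta))$. For part (ii), take $a$ and $b$ from Lemma~\ref{lem:gap}, so that $L=\Oh(\log n)$. If $a=0$ or no set is small enough, the algorithm reports \textsc{Fail}. This can happen only when the estimate of Lemma~\ref{lem:gap} is wrong.
\end{proof}

\section{Grid Sieve}
\label{sec:sieve}

Fix $r>0$. For $j\in\{0,\dots,d\}$, let $G_j$ be the grid of half-open cubes of side $(d+1)r$ with a vertex at $(jr,\dots,jr)$. The cell of $G_j$ containing a point $x$ is identified by the integer vector
\[
\cell_j(x)=\left(\left\lfloor\frac{x_t-jr}{(d+1)r}\right\rfloor\right)_{t\in[d]} .
\]

\begin{algorithm}[h]
\caption{\sieve$(P,r)$}
\KwIn{A set $P\subseteq\R^d$ and a radius $r>0$.}
\KwOut{A set $S\subseteq P$ of centers.}
$Q_0\leftarrow P$\;
\For{$j=0$ \KwTo $d$}{
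Form $Q_{j+1}$ by keeping one point of $Q_j$ from each cell of $G_j$ that meets $Q_j$\;
}
Return $S=Q_{d+1}$\;
\end{algorithm}

\begin{lem}[\textbf{Nearby points share a cell}; cf.\ \cite{Cha98}]
\label{lem:shift}
If $\|x-y\|\le r$, then $\cell_j(x)=\cell_j(y)$ for some $j\in\{0,\dots,d\}$.
\end{lem}

\begin{proof}
Fix a coordinate $t$, and assume by symmetry that $x_t\le y_t$. The vectors $\cell_j(x)$ and $\cell_j(y)$ differ in coordinate $t$ exactly when $(x_t,y_t]$ contains a number $mr$ with $m$ an integer and $m\equiv j\pmod{d+1}$. This half-open interval has length at most $r$, so it contains at most one multiple of $r$. Thus each of the $d$ coordinates rules out at most one of the $d+1$ values of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}(i) and (ii)]
(i) Two distinct points at distance at most $r$ share a cell of some $G_j$, by Lemma~\ref{lem:shift}. At most one of them belongs to $Q_{j+1}$, and $S\subseteq Q_{j+1}$.

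(ii) Every point of $Q_j$ shares a cell with a point of $Q_{j+1}$, and a cell has diameter $\sqrt d\,(d+1)r$. Apply the triangle inequality over the $d+1$ passes.
\end{proof}

\subsection*{MPC implementation of \sieve}

Given radii $r_1,\dots,r_L$, first create a record $(i,p)$ for each $i\in[L]$ and $p\in P$. One round multiplies the number of copies of $P$ by any integer $f\le n^\delta$: each machine splits its records evenly among $f$ machines, which make $f$ copies of their shares. As $L\le n^{\Oh(1)}$, we obtain $L$ copies in $\Oh(1)$ rounds.

In pass $j$, each surviving record $(i,p)$ receives the key $(i,\cell_j(p))$, computed locally with $r=r_i$. Sort the records by key, and delete every record that has the same key as its predecessor. For this, each machine only needs the last key of the preceding machine. Altogether we perform $d+1$ sorts of at most $nL$ records, so Proposition~\ref{pro:mpc} gives the round and space bounds of Theorem~\ref{thm:sieve}. \qed

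\section{Gap Estimate}
\label{sec:gap}

On a line, the $k$-th largest gap between consecutive points determines the optimal cost up to a factor $\Oh(n)$. A random projection reduces $\R^d$ to this case at the price of a further polynomial factor.

\begin{algorithm}[h]
\caption{\gapest$(P,k)$}
\KwIn{A set $P\subseteq\R^d$ of $n$ points and an integer $1\le k<n$.}
\KwOut{Estimates $a$ and $b$ for $\opt$.}
Set $M=n^{c+2}$ and choose $u\in[M]^d$ uniformly at random\;
Sort $P$ by the value $\langle u,p\rangle$\;
Let $g$ be the $k$-th largest of the $n-1$ gaps between consecutive values\;
Return $a=g/(2M\sqrt d)$ and $b=2n\sqrt d\,g$\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
The algorithm consists of two sorts and $\Oh(1)$ broadcasts, and $b=4dnMa=4d\,n^{c+3}a$. We claim that with probability at least $1-n^{-c}$, all distinct $p,q\in P$ satisfy
\begin{equation}
\label{eq:proj}
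\frac{\|p-q\|}{2\sqrt d}\le|\langle u,p-q\rangle|\le M\sqrt d\,\|p-q\| .
\end{equation}
The upper bound is the Cauchy--Schwarz inequality. For the lower bound, let $z=p-q$, choose $t$ with $|z_t|\ge\|z\|/\sqrt d$, and fix all coordinates of $u$ except $u_t$. The $M$ possible values of $\langle u,z\rangle$ are spaced $|z_t|$ apart, so at most one has absolute value less than $|z_t|/2$. A union bound over the pairs gives failure probability at most $n^2/M=n^{-c}$.

Assume \eqref{eq:proj}. The projections are then distinct, so $g>0$ and $a>0$.

Cut the sorted list at its $k$ largest gaps and take one point from each of the $k+1$ blocks. Their projections are pairwise at least $g$ apart. By \eqref{eq:pigeon} and \eqref{eq:proj}, $g\le M\sqrt d\cdot2\cdot\opt$, that is, $a\le\opt$.

Now cut only at the $k-1$ largest gaps. All remaining gaps are at most $g$, so each of the $k$ blocks projects into an interval of length $ng$. By \eqref{eq:proj}, each block has diameter at most $2n\sqrt d\,g=b$. Choosing one center from each block shows that $\opt\le b$.
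\end{proof}

\section{Conclusion and Discussion}
\label{sec:conclude}

For each guess of the radius, $d+1$ passes of duplicate removal suffice for a constant approximation to $k$-center in constant dimension. This gives the theorem of \cite{CCM23} with no additional centers, and with a ratio and a number of rounds that do not depend on $n$.

The price of the simple argument is the ratio $\Oh(d^{5/2})$. It arises because the representative of a point may move across a whole cell in every pass. We do not know whether an equally short argument gives the ratio $2+\varepsilon$ of \cite{CGGJ25}.

\end{document}
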